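# Tate duality and transfer: a proof by writing the identity map in two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linckelmann proved that the transfer maps between the Tate–Hochschild cohomologies of two symmetric algebras, induced by a bimodule $M$ and its dual, are adjoint under Tate duality. We give a short elementary proof. We write $\mathrm{id}_M\in M^\vee\otimes_kM$ in two ways, using dual bases on the left and on the right, and the theorem follows by substitution. We also prove the companion theorem for Tate Ext. The same substitution gives the analogue of the main theorem over complete discrete valuation rings.

## 1. Introduction

Let $k$ be a field. Algebras and modules are finite-dimensional, $\otimes$ means $\otimes_k$, and $V^\vee=\mathrm{Hom}_k(V,k)$. Let $A$ and $B$ be symmetric algebras with symmetrising forms $s$ and $t$. Let $M$ be an $A$-$B$-bimodule that is projective as a left $A$-module and as a right $B$-module. The Tate pairing $\langle-,-\rangle$ and the transfer maps are defined in Section 2.

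**Theorem 1** (Linckelmann [9, Theorem 1.1]). *For all $n\in\mathbb Z$, $\zeta\in\widehat{HH}^{n-1}(A)$ and $\theta\in\widehat{HH}^{-n}(B)$,*
$$\langle \mathrm{tr}_{M^\vee}\zeta,\ \theta\rangle=\langle\zeta,\ \mathrm{tr}_M\theta\rangle .$$

**Theorem 2** (Linckelmann [9, Theorem 1.2]). *Let $V,W$ be $B$-modules and let $n\in\mathbb Z$.*

*(a) For $\zeta\in\widehat{\mathrm{Ext}}_A^{n-1}(M\otimes_BV,M\otimes_BW)$ and $\theta\in\widehat{\mathrm{Ext}}_B^{-n}(W,V)$,*
$$\langle\mathrm{tr}_{M^\vee}\zeta,\ \theta\rangle=\langle\zeta,\ 1_M\otimes\theta\rangle.$$

*(b) For $\zeta\in\widehat{\mathrm{Ext}}_B^{n-1}(V,W)$ and $\theta\in\widehat{\mathrm{Ext}}_A^{-n}(M\otimes_BW,M\otimes_BV)$,*
$$\langle 1_M\otimes\zeta,\ \theta\rangle=\langle\zeta,\ \mathrm{tr}_{M^\vee}\theta\rangle.$$

The Tate duality isomorphism is $\zeta\mapsto\langle\zeta,-\rangle$, so these equations say exactly that the diagrams in the two theorems of [9] commute.

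**Previous proofs.** The only proof of Theorem 1 that I know is the original one [9, §§4–6]. It shows that Tate duality commutes with the adjunction isomorphisms for $M$, successively for projective modules, for all modules, and for bimodules. It then factors each transfer into four maps and pastes four commutative squares. Linckelmann later proved an analogue over complete discrete valuation rings [10] by a different argument, which passes to the field of fractions and computes with matrix algebras. That paper also interprets both results in terms of Calabi–Yau categories. Căldăraru [4] proved a geometric analogue for the Mukai pairing, using Serre duality and adjoint functors.

**What is new.** The contribution is the proof. We deduce Theorem 1 from one identity in the vector space $M^\vee\otimes M$ (Lemma 3) and a formula for the pairing (Lemma 4). Each lemma takes a few lines of linear algebra, and the deduction consists of the two displays (7) and (8).

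The main step of [9], the compatibility of Tate duality with adjunction, is not needed for this. Neither are the adjunction isomorphisms themselves, Tate duality for $A$-$B$-bimodules, or the nondegeneracy of the pairing. Theorem 2 has a separate short proof and is not used for Theorem 1. We take only definitions from [9].

The tools are classical. Each half of Lemma 3, and the first assertion of Lemma 4, are dual basis computations of the kind underlying Higman's criterion; see Broué [3]. The use of the norm map is modelled on Tate cohomology of finite groups [5, Chapter XII]. The element $q$ in the proof is a form of Bouc's transfer in Hochschild homology [2], which Koenig, Liu and Zhou [7] related to the transfer in ordinary Hochschild cohomology. No result from these four sources is assumed.

## 2. Definitions

### The Tate pairing

Let $\Lambda$ be a symmetric algebra with form $\ell$. A *complete resolution* of a $\Lambda$-module $U$ is an exact complex $(P,d)$ of projective modules with $U=\mathrm{im}(P_0\to P_{-1})$. Put $\Omega^iU=\mathrm{im}(P_i\to P_{i-1})$.

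Every homomorphism $h$ lifts to a chain map of complete resolutions, and this chain map induces the shifts $\Omega^ih$. An exact functor that preserves projectives also preserves complete resolutions, and in this way commutes with $\Omega$. Writing $\underline{\mathrm{Hom}}$ for homomorphisms modulo those that factor through a projective module, we have
$$\widehat{\mathrm{Ext}}^{\,i}_\Lambda(U,V)=\underline{\mathrm{Hom}}_\Lambda(U,\Omega^{-i}V)\cong\underline{\mathrm{Hom}}_\Lambda(\Omega^iU,V).$$

Throughout, put $r=-n$. Classes in $\widehat{\mathrm{Ext}}^{n-1}_\Lambda(V,U)$ and $\widehat{\mathrm{Ext}}^{-n}_\Lambda(U,V)$ are represented by maps
$$\zeta:V\to\Omega^{r+1}U\subseteq P_r,\qquad \theta:P_r\twoheadrightarrow\Omega^rU\to V.$$

For any projective module $L$ and any homomorphisms $\zeta:V\to L$ and $\theta:L\to V$, write $\theta=\sum_l\gamma_l(-)v_l$ with $\gamma_l\in\mathrm{Hom}_\Lambda(L,\Lambda)$ and $v_l\in V$. Set
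$$\langle\zeta,\theta\rangle=\sum_l\ell\big(\gamma_l\zeta(v_l)\big).\tag{1}$$
This is well defined because $\mathrm{Hom}_\Lambda(L,V)\cong\mathrm{Hom}_\Lambda(L,\Lambda)\otimes_\Lambda V$ and $\ell(xy)=\ell(yx)$. The *Tate pairing* is the pairing on classes induced by (1) with $L=P_r$. This is the construction of [9, §2], which specialises that of Auslander and Reiten [1].

Tate–Hochschild cohomology $\widehat{HH}^*(A)$ is the case $\Lambda=A\otimes A^{\mathrm{op}}$, $\ell=s\otimes s$ and $U=V=A$.

### Transfer

The dual $M^\vee$ is a $B$-$A$-bimodule by $(b\mu a)(m)=\mu(amb)$. Composition with $s$ and with $t$ gives bimodule isomorphisms
$$\mathrm{Hom}_A(M,A)\cong M^\vee\cong\mathrm{Hom}_{B^{\mathrm{op}}}(M,B).$$
So $M^\vee$ is also projective on both sides, and tensoring with $M$ or $M^\vee$ is exact and preserves projective modules and projective bimodules.

Choose finite families $m_i,e_j\in M$, $\alpha_i\in\mathrm{Hom}_A(M,A)$ and $\beta_j\in\mathrm{Hom}_{B^{\mathrm{op}}}(M,B)$ such that
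$$\sum_i\alpha_i(m)m_i=m=\sum_je_j\beta_j(m)\qquad(m\in M).\tag{2}$$
Put $\mu_i=s\alpha_i$ and $\nu_j=t\beta_j$. The standard bimodule maps
$$A\xrightarrow{\ \epsilon_A\ }M\otimes_BM^\vee\xrightarrow{\ \eta_A\ }A,\qquad B\xrightarrow{\ \epsilon_B\ }M^\vee\otimes_AM\xrightarrow{\ \eta_B\ }B$$
are determined by
$$\begin{gathered}\epsilon_A(1)=\sum_je_j\otimes\nu_j,\qquad \epsilon_B(1)=\sum_i\mu_i\otimes m_i,\\ s\eta_A(m\otimes\mu)=\mu(m)=t\eta_B(\mu\otimes m).\end{gathered}\tag{3}$$

Let $F=M\otimes_B-\otimes_BM^\vee$ and $G=M^\vee\otimes_A-\otimes_AM$. The transfers in Theorem 1 are the Yoneda composites
$$\mathrm{tr}_M\theta=\eta_A\circ F(\theta)\circ\epsilon_A,\qquad \mathrm{tr}_{M^\vee}\zeta=\eta_B\circ G(\zeta)\circ\epsilon_B.\tag{4}$$
The transfer in Theorem 2 is $\mathrm{tr}_{M^\vee}\zeta=(\eta_B\otimes1)\circ(1_{M^\vee}\otimes\zeta)\circ(\epsilon_B\otimes1)$. See [8] and [9, §5].

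We use one abbreviation. For a left $B$-module $Y$, $\mu\in M^\vee$ and $w\in M\otimes_BY$, put
$$\mu\cdot w=(\eta_B\otimes1)(\mu\otimes w)\in Y.$$
If $\gamma:Y\to B$ is $B$-linear, then
$$t\gamma(\mu\cdot w)=\mu\big((1\otimes\gamma)w\big),\tag{5}$$
because for $w=m\otimes y$ both sides equal $t\eta_B(\mu\otimes m\gamma(y))$.

## 3. Proof of Theorem 1

From now on $a$ runs over a basis of $A$, and $a^*$ is the corresponding element of the dual basis with respect to $s$. Thus
$$\sum_a s(xa^*)\,a=x=\sum_a s(xa)\,a^*\qquad(x\in A).\tag{6}$$
The *norm* of an element $p$ of an $A$-bimodule is
$$N_A(p)=\sum_a a\,p\,a^*.$$
The norm commutes with bimodule maps. Define $b$, $b^*$ and $N_B$ in the same way for $B$.

**Lemma 3.** *In $M^\vee\otimes M$,*
$$\sum_{i,a}\mu_ia\otimes a^*m_i=\sum_{j,b}b\nu_j\otimes e_jb^*.$$

*Proof.* Under $M^\vee\otimes M\cong\mathrm{End}_k(M)$, both sides are $\mathrm{id}_M$. Indeed, by (6) and (2) they send $m$ to
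$$\sum_{i,a}s\big(a\alpha_i(m)\big)a^*m_i=\sum_i\alpha_i(m)m_i=m$$
and to
$$\sum_{j,b}e_j\,t\big(\beta_j(m)b\big)b^*=\sum_je_j\beta_j(m)=m,$$
respectively. ∎

**Lemma 4.** *Let $L$ be a projective $A$-bimodule, and let $\zeta:A\to L$ and $\theta:L\to A$ be bimodule maps. Then $\zeta(1)=N_A(p)$ for some $p\in L$, and for every such $p$,*
$$\langle\zeta,\theta\rangle=s\theta(p).$$

*Proof.* The first assertion passes to direct sums and summands, so assume $L=A\otimes A$. Put $c=\zeta(1)$ and $\sigma=s\otimes1:A\otimes A\to A$. By (6) and $a^*c=ca^*$,
$$c=\sum_aa\otimes\sigma(a^*c)=\sum_aa\otimes\sigma(c)a^*=N_A\big(1\otimes\sigma(c)\big).$$

For the second assertion, lift $\theta$ along the multiplication $A\otimes A\to A$ to a bimodule map $\gamma:L\to A\otimes A$. Then $\theta=\gamma(-)1_A$, so (1) gives
$$\langle\zeta,\theta\rangle=(s\otimes s)\big(\gamma\zeta(1)\big)=(s\otimes s)\big(N_A(\gamma(p))\big).$$
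This equals $s\theta(p)$, because $(s\otimes s)N_A(x\otimes y)=\sum_as(ax)s(ya^*)=s(xy)$ by (6). ∎

**Proof of Theorem 1.** Let $P$ and $Q$ be complete resolutions of the bimodules $A$ and $B$. Then $P\otimes_AM$ and $M\otimes_BQ$ are complete resolutions of the bimodule $M$, so $\mathrm{id}_M$ lifts to a chain map
$$u:P\otimes_AM\to M\otimes_BQ.$$
Consequently the chain maps
$$f=(u\otimes1)(1\otimes\epsilon_A):P\to FQ,\qquad g=(\eta_B\otimes1)(1\otimes u):GP\to Q$$
lift $\epsilon_A$ and $\eta_B$.

Represent the given classes by $\zeta:A\to P_r$ and $\theta:Q_r\to B$. By (4), their transfers are represented by
$$\zeta'=g\circ G(\zeta)\circ\epsilon_B:B\to Q_r,\qquad \theta'=\eta_A\circ F(\theta)\circ f:P_r\to A.$$

By Lemma 4 we may write $\zeta(1)=N_A(p)$. Put
$$q=\sum_jg(\nu_j\otimes p\otimes e_j)=\sum_j\nu_j\cdot u(p\otimes e_j).$$
Applying the linear map $\mu\otimes m\mapsto g(\mu\otimes p\otimes m)$ to Lemma 3 gives
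$$\zeta'(1)=\sum_{i,a}g(\mu_ia\otimes p\otimes a^*m_i)=\sum_{j,b}g(b\nu_j\otimes p\otimes e_jb^*)=N_B(q).\tag{7}$$
Now use, in order, Lemma 4 for $B$, equation (5), equation (3), and Lemma 4 for $A$:
$$\langle\zeta',\theta\rangle=t\theta(q)=\sum_j\nu_j\big((1\otimes\theta)\,u(p\otimes e_j)\big)=s\theta'(p)=\langle\zeta,\theta'\rangle.\tag{8}$$
This proves the theorem. ∎

## 4. Proof of Theorem 2

Let $Q$ be a complete resolution of $W$, so that $M\otimes_BQ$ is one of $M\otimes_BW$. Put $L=Q_r$. For an $A$-linear map $h:M\otimes_BY\to M\otimes_BY'$, define $Th:Y\to Y'$ by
$$Th=(\eta_B\otimes1)(1\otimes h)(\epsilon_B\otimes1),\qquad\text{that is,}\qquad (Th)(y)=\sum_i\mu_i\cdot h(m_i\otimes y).$$
The chain maps $\epsilon_B\otimes1_Q$ and $\eta_B\otimes1_Q$ lift $\epsilon_B\otimes1_W$ and $\eta_B\otimes1_W$. Hence $T$ computes the transfer on representatives in both (a) and (b). We prove the two identities for arbitrary homomorphisms, whether or not they represent classes.

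(a) Let $\zeta:M\otimes_BV\to M\otimes_BL$ and $\theta:L\to V$. By linearity we may assume $\theta=\gamma(-)v$ with $\gamma\in\mathrm{Hom}_B(L,B)$ and $v\in V$. By (2),
$$(1\otimes\theta)(w)=\sum_i\alpha_i\big((1\otimes\gamma)w\big)\,(m_i\otimes v).$$
Therefore (1) and (5) give
$$\langle\zeta,1\otimes\theta\rangle=\sum_i\mu_i\big((1\otimes\gamma)\,\zeta(m_i\otimes v)\big)=t\gamma\big((T\zeta)(v)\big)=\langle T\zeta,\theta\rangle .$$

(b) Definition (1) shows that $\langle\zeta,\theta\rangle=\langle\zeta\theta,\mathrm{id}\rangle$ always holds, since $\mathrm{id}=\sum_l\gamma_l(-)y_l$ implies $\theta=\sum_l\gamma_l(-)\theta(y_l)$.

Now let $\zeta:V\to L$ and $\theta:M\otimes_BL\to M\otimes_BV$. The formula for $T$ gives $T((1\otimes\zeta)\theta)=\zeta\circ T\theta$. So the identity in (a), with $V=L$, yields
$$\langle1\otimes\zeta,\theta\rangle=\langle(1\otimes\zeta)\theta,\ 1\otimes\mathrm{id}_L\rangle=\langle\zeta\circ T\theta,\ \mathrm{id}_L\rangle=\langle\zeta,T\theta\rangle .$$
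This proves the theorem. ∎

## 5. Two complements

### The choice of shift

We computed the pairing by shifting $U$ and leaving $V$ fixed, as in [9, §§6–7]. One can instead shift $V$, as in [9, §2]. The following check shows that the two conventions agree, with no sign.

For an endomorphism $h$ of a projective module, put $\tau(h)=\langle h,\mathrm{id}\rangle$. Then $\tau(\psi\phi)=\tau(\phi\psi)$ for maps between projective modules. Indeed, for $\phi=\gamma(-)y$ and $\psi=\gamma'(-)x$, both sides equal $\ell(\gamma(x)\gamma'(y))$.

Lift the two classes to maps of complete resolutions, of degrees $r+1$ and $-r$, that commute with the differentials. Their composite $h:P\to P$ has degree $1$. If the classes are shifted so that (1) is evaluated on $P_i$, the value obtained is $\tau(dh|_{P_i})$. This does not depend on $i$, because
$$\tau(dh|_{P_i})=\tau(hd|_{P_{i+1}})=\tau(dh|_{P_{i+1}}).$$

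### Discrete valuation rings

Replace $k$ by a complete discrete valuation ring $\mathcal O$ whose field of fractions $K$ has characteristic zero. Take all algebras and modules to be $\mathcal O$-free of finite rank, write $KX=K\otimes_{\mathcal O}X$, and assume that $KA$ and $KB$ are semisimple. Complete resolutions and transfers are defined as before, and Lemma 3 holds with the same proof.

The element $z=\sum_aaa^*=\sum_aa^*a$ is central and invertible in $KA$. Tate duality is now the pairing $\widehat{HH}^n(A)\times\widehat{HH}^{-n}(A)\to K/\mathcal O$ given by
$$\langle\zeta,\theta\rangle=\mathrm{trace}_{KA}(z^{-2}\theta\zeta)+\mathcal O,\qquad \zeta:A\to\Omega^rA,\quad\theta:\Omega^rA\to A.$$
This is the pairing of [6, Theorem 1.3] for $A\otimes_{\mathcal O}A^{\mathrm{op}}$, whose corresponding central element is $z\otimes z$.

**Theorem 5** (Linckelmann [10, Theorem 1.2]). *In this setting, $\langle\mathrm{tr}_{M^\vee}\zeta,\theta\rangle=\langle\zeta,\mathrm{tr}_M\theta\rangle$ for all $\zeta\in\widehat{HH}^n(A)$ and $\theta\in\widehat{HH}^{-n}(B)$.*

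*Proof.* We first check the analogue of Lemma 4 for maps $\zeta:A\to\Omega^rA$ and $\theta:\Omega^rA\to A$. The equation $\zeta(1)=N_A(p)$ has the solution $p=z^{-1}\zeta(1)$ in $K\Omega^rA$. Left multiplication by $x$ on $KA$ has trace $\sum_as(xaa^*)=s(xz)$. Hence, for any solution $p$,
$$\mathrm{trace}_{KA}(z^{-2}\theta\zeta)=s\big(z^{-1}\theta\zeta(1)\big)=\sum_as\big(z^{-1}a\,\theta(p)\,a^*\big)=s\theta(p).$$
The same holds for $B$.

Now take the classes in the statement and choose $u,f,g$ as in Section 3. Use the maps they induce on $r$-th syzygies, with scalars extended to $K$. Then (7) holds as written, and (8) holds modulo $\mathcal O$. ∎

## References

1. M. Auslander and I. Reiten, *Representation theory of Artin algebras III: almost split sequences*, Comm. Algebra 3 (1975), 239–294.
2. S. Bouc, *Bimodules, trace généralisée, et transferts en homologie de Hochschild*, preprint, 1997.
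3. M. Broué, *Higman's criterion revisited*, Michigan Math. J. 58 (2009), 125–179.
4. A. Căldăraru, *The Mukai pairing, I: the Hochschild structure*, arXiv:math/0308079.
5. H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.
6. F. Eisele, M. Geline, R. Kessar and M. Linckelmann, *On Tate duality and a projective scalar property for symmetric algebras*, Pacific J. Math. 293 (2018), 277–300.
7. S. Koenig, Y. Liu and G. Zhou, *Transfer maps in Hochschild (co)homology and applications to stable and derived class invariants and the Auslander–Reiten conjecture*, Trans. Amer. Math. Soc. 364 (2012), 195–232.
8. M. Linckelmann, *Transfer in Hochschild cohomology of blocks of finite groups*, Algebr. Represent. Theory 2 (1999), 107–135.
9. M. Linckelmann, *Tate duality and transfer in Hochschild cohomology*, J. Pure Appl. Algebra 217 (2013); arXiv:1211.5999.
10. M. Linckelmann, *Tate duality and transfer for symmetric algebras over complete discrete valuation rings*, Proc. Edinburgh Math. Soc. (2025), doi:10.1017/S0013091524000671; arXiv:2310.16666.
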